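# Impurity Levels Within the Haldane Gap for an Arbitrary Pattern of Impurity Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-1 antiferromagnetic Heisenberg chain in which an arbitrary set of bonds, finite or infinite, is slightly modified. We prove that each of its lowest magnetic levels lies between the corresponding levels of two discrete Schrödinger operators. Up to a small relative error, their potential is the Haldane gap $\Delta$ times the bond deviation. Weakened bonds always bring spectrum into the gap. Strengthened bonds have a threshold, with a lower bound independent of their number and positions. The gap lies between $\Delta\inf J_x$ and $\Delta\sup J_x$, and for weak independent disorder it equals $\Delta J_{\min}$ almost surely.

## I. INTRODUCTION

The spin-1 Heisenberg chain with position-dependent exchange is

$$H[J]=\sum_x J_xh_x,\qquad h_x={\bf S}_x\cdot{\bf S}_{x+1},\qquad J_x>0. \tag{1}$$

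For $J_x\equiv1$ Haldane predicted a gap [1], whose numerical value is $\Delta\approx0.4105$ [2]. Its existence was recently established by a computer-assisted proof [3]. Tasaki then proved that the translation-invariant ground state is unique [4].

Doping Y$_2$BaNiO$_5$ with Ca creates states inside the gap [5]. A simple model changes one coupling from $J$ to $J'$. It was studied variationally [6], with Schwinger bosons [7], and by Sørensen and Affleck [8], who used DMRG and a free-boson theory and found thresholds on both sides of $J'=J$.

Wang, Qin, Lu, Yu and Su [9] performed DMRG on rings. They found an impurity level with no threshold for $J'<J$, and a threshold near $(J'-J)/J'=0.3$ for $J'>J$. Wang and Mallwitz [10] reached the same conclusion, and a large-$n$ treatment followed [11]. These works are numerical or approximate, and they concern a single bond.

A real sample has a finite concentration of impurity bonds. Renormalization-group and numerical studies indicate that the gap survives weak bond disorder [12,13], but they do not give an exact value for it. The single-bond answer does not settle the question, because the effects of many bonds can accumulate.

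Here we treat all patterns $J_x=1+v_x$ at once, assuming only that $\varepsilon=\sup_x|v_x|$ is below a fixed constant. We prove the asymmetry seen in Refs. [9,10] for any set of impurity bonds, bound the individual levels, and obtain the exact gap of the weakly disordered chain. Section II develops the tools, and Section III contains the theorem.

## II. METHOD

### A. Known results and notation

Rings have even length $L$ and sites $-L/2<x\le L/2$. We use two recent theorems.

**(A)** [3] For all even $L\ge L_0$, the ring with $J\equiv1$ has a unique ground state and a gap at least $\gamma_0>0$.

**(B)** [4] The infinite chain with $J\equiv1$ has exactly one translation-invariant ground state $\omega$. It is pure, and it is the limit of the ring ground states.

Translation-invariant states of minimal energy per site are ground states [14]. Hence $\omega$ is also the only state of period two with minimal energy per site: average such a state with its translate and use purity.

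Let $\mathcal H,\Omega,H$ be the GNS space, vector and Hamiltonian of $\omega$, with $H\Omega=0$. Let $\Delta\ge\gamma_0$ be the gap of $H$, and $\mathcal H_1$ the sector with total $S^z=1$. An operator has *charge* one if it raises $S^z$ by one.

Constants $C,c>0$ are independent of $L$ and $v$. The letter $F$ denotes a function decaying faster than any power. All three may change from line to line.

Let $\mathfrak A_I$ be the operators supported in $I$, and put

$$\|A\|_{x,\ell}=\|A\|+\sup_{r\ge0}(1+r)^\ell\,{\rm dist}(A,\mathfrak A_{[x-r,x+r]}).$$

We call $A$ *almost local* if all these norms are finite. It has *size $a$ at $x$* if $\|A\|_{x,\ell}\le C_\ell a$ for every $\ell$. The commutator of operators of size 1 at $x$ and at $y$ has size $F(x-y)$ at $x$.

By Lieb–Robinson bounds, time evolution increases these norms at most polynomially in time [15]. The vectors $A\Omega$ with $A$ almost local form a core $\mathcal D$ for $H$.

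By (A), connected correlations of the uniform chain decay exponentially in distance and imaginary time, uniformly in $L$ [16]. Schur's test then gives

$$\Big\|\sum_xY_x\Omega\Big\|^2\le C\sum_x\|Y_x\|_{x,2}^2\qquad\text{if all }\omega(Y_x)=0. \tag{2}$$

### B. Lee–Yang inequalities

On a ring, consider $H[J]-b\sum_x(-1)^xS^z_x$ with $b\ge0$. The sector $S^z=M$ has a unique lowest vector $\Psi_M$, of energy $\mathcal E_M$, which obeys the Marshall sign rule [17]. We may therefore arrange that all $\phi_x=(-1)^x\langle\Psi_{M+1},S^+_x\Psi_M\rangle$ are positive. Commuting the Hamiltonian with $\sum_xS_x^+$ gives

$$(\mathcal E_{M+1}-\mathcal E_M)\sum_x(-1)^x\phi_x=-b\sum_x\phi_x .$$

Hence $|\mathcal E_{M+1}-\mathcal E_M|\ge b$. At $b=0$, $\mathcal E_M$ increases strictly with $|M|$ [17], and by continuity this ordering persists. So the ground state is unique, has $M=0$, and

$$\mathcal E_{\pm1}-\mathcal E_0\ge b. \tag{3}$$

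Brackets denote imaginary-time-ordered ground-state expectations, and semicolons denote cumulants. For a point $X=(x,t)$ put $m_X=(-1)^xS^y_x(t)$ and $G(X,Y)=\langle m_X;m_Y\rangle$.

**Lemma 1.** *$G\ge0$, and the following hold.*

*(a) For $A\in\mathfrak A_I$, $B\in\mathfrak A_{I'}$ and $t>0$, with $C$ depending only on $|I|$ and $|I'|$,*

$$|\langle A(0);B(t)\rangle|\le C\|A\|\|B\|\sum_{x\in I,\,y\in I'}G\big((x,0),(y,t)\big).$$

*(b) Let $O$ act on two neighboring points $Z,Z'$ at one time, and put $a_X=G(X,Z)+G(X,Z')$. If $X,Y,Z$ have distinct times, then*

$$|\langle m_X;m_Y;O\rangle|\le C\|O\|\Big(\sqrt{G(X,Y)\,a_Xa_Y}+a_Xa_Y\Big).$$

*Proof. Step 1: a polynomial without zeros.* We follow the contraction method of Asano [18]. Write each spin 1 as the symmetric part of two qubits, with projection $\Pi$. Choose qubit bases in which $2(-1)^xs^y=\sigma^3$, $2(-1)^xs^z=\sigma^1$, and the singlet across a bond is proportional to $|00\rangle+|11\rangle$.

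Call a matrix $T$ *Lee–Yang* if $\sum_{\alpha,\beta}T_{\alpha\beta}z^\alpha w^\beta$ has no zero in the open unit polydisc or vanishes identically. If $a_0+a_1z+a_2w+a_3zw$ has no zero in the bidisc, setting $z=w$ shows that $|a_3|\le|a_0|$. With Hurwitz's theorem, this shows that contracting two indices preserves the property, also when there are further complex parameters ranging over open half-planes.

Three kinds of matrices are Lee–Yang.

1. The exchange gate $e^{-\tau{\bf s}\cdot{\bf s}'}$ with $\tau>0$, and $\Pi$. After renaming variables, both polynomials are proportional to $(1+z_1w_1)(1+z_2w_2)+a(1+z_1w_2)(1+z_2w_1)$ with $a>0$. A zero would make the cross ratio of $z_1,z_2,-1/w_1,-1/w_2$ negative. The first two points would then separate the last two on a circle. This is impossible, because a circle meets the unit disc in one arc.

2. The field gate $e^{\tau\sigma^1}$. Indeed $|1+\theta z|>|z+\theta|$ for $|z|<1$ and $\theta=\tanh\tau$.

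3. The matrix $1+iu\xi_\vartheta$ for ${\rm Im}\,u<0$, where $\xi_\vartheta=\begin{pmatrix}1&-e^{-i\vartheta}\\ e^{i\vartheta}&-1\end{pmatrix}$. After absorbing phases into $z$ and $w$, its polynomial is $1+zw+iu(1+z)(1-w)$. This has no zero because
$$\frac{1+zw}{(1+z)(1-w)}=\frac12\Big(\frac{1-z}{1+z}+\frac{1+w}{1-w}\Big)$$
has positive real part.

At each of finitely many space-time points insert $\Pi\prod_j(1+iu_j\xi_j)\Pi$. The six factors run over the two qubits and $\vartheta=0,2\pi/3,4\pi/3$. The coefficients of this insertion span all one-site operators, and the six $\xi_j$ sum to $6(-1)^xS^y$.

Let $p(u)$ be the ground-state expectation of all the insertions. It is affine in each variable, $p(0)=1$, and its coefficients are bounded in terms of the number of variables. The Trotter formula, the zero-temperature limit and Hurwitz's theorem show that $p\ne0$ when all ${\rm Im}\,u_j<0$.

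For real $u$, complex conjugation followed by conjugation with $\sigma^1$ on every qubit fixes all the factors. So $p$ has real coefficients, and it also has no zero when all ${\rm Im}\,u_j>0$.

*Step 2: a three-point inequality.* On a small real cube, depending only on the number of variables, we have $1/2\le p\le2$. There put $c_{ij}=-\partial_i\partial_j\log p$ for $i\ne j$. We claim that, for distinct $i,j,l$,

$$c_{ij}\ge0,\qquad|\partial_lc_{ij}|\le2\sqrt{c_{ij}c_{il}c_{jl}},\qquad|\partial_ic_{ij}|\le Cc_{ij}. \tag{4}$$

The last bound holds because $p^2c_{ij}$ does not depend on $u_i$.

For the others, freeze all but three variables and move the base point to $0$. Remove the linear terms by real substitutions $u_i\to u_i/(1-a_iu_i)$, and clear denominators. The normalized result is

$$1-c_{12}u_1u_2-c_{13}u_1u_3-c_{23}u_2u_3+d\,u_1u_2u_3,\qquad d=-\partial_3c_{12}.$$

A real polynomial $a_0+a_1u_1+a_2u_2+a_3u_1u_2$ with no zero for $u_1,u_2$ in the upper half-plane satisfies $a_1a_2\ge a_0a_3$, as one sees by solving for $u_2$. This is the Rayleigh inequality [19]. It gives $c_{12}-du_3+c_{13}c_{23}u_3^2\ge0$ for all real $u_3$, which proves (4).

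The sum of $c_{ij}(0)$ over the variables $i$ at $X$ and $j$ at $Y$ equals $36\,G(X,Y)$. Thus $G\ge0$.

*Step 3: proof of (a).* Place variables $u$ on $I$ at time $0$ and $u'$ on $I'$ at time $t$. Let $\Phi$ be the sum of $c_{ij}$ over pairs with one index in each group. By (4), $|\partial_l\Phi|\le C\Phi$, so $\Phi\le C\Phi(0)$ on the cube. Integrating the mixed derivatives of $\log p$ gives

$$|p(u,u')-p(u,0)p(0,u')|\le C\Phi(0).$$

The expression inside the modulus is a polynomial of bounded degree, so its coefficients obey the same bound. They are the connected correlations of spanning sets of operators. This proves (a).

*Step 4: proof of (b).* Take one index $i$ at $X$ and one index $j$ at $Y$, with $u_i=u_j=0$. Let $g(u)$ be the insertion at $Z,Z'$, and let $l$ run over its variables. As in Step 3, $\sum_lc_{il}(u)\le Ca_X$ and $\sum_lc_{jl}(u)\le Ca_Y$. Hence (4) gives

$$\big|\sqrt{c_{ij}(u)}-\sqrt{c_{ij}(0)}\big|\le C\sqrt{a_Xa_Y}.$$

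Let $d_i(u)$ be the change in the normalized expectation of $\xi_i$ caused by inserting $g(u)$. Its derivatives have modulus $c_{il}$, so $|d_i|\le Ca_X$. Likewise $|d_j|\le Ca_Y$. Finally,

$$\langle\xi_i;\xi_j;g(u)\rangle=p(u)\,\big[c_{ij}(u)-c_{ij}(0)+d_i(u)d_j(u)\big].$$

Summing over $i,j$ and extracting coefficients proves (b). ∎

### C. The ground state of the doped chain

**Lemma 2.** *There are $\varepsilon_1,\gamma_1>0$ such that, for even $L\ge L_0$, the gap is at least $\max(\gamma_1,b)$ in each of two cases: $\varepsilon\le\varepsilon_1$ with $b=0$, and $v=0$ with any $b\ge0$.*

*Proof.* By (3), $G=O(e^{-bt})$, so Lemma 1(a) gives a gap at least $b$. Gap bounds proportional to the field are known from the Lee–Yang theorem [20]. It remains to treat small $\varepsilon+b$.

Let $d$ be the ring distance plus the time difference of two points, and put $\rho=e^{-\mu d}(1+d)^{-3}$. For a small fixed $\mu<\gamma_0/2$, clustering gives $G\le\Gamma_0\rho^2$ for the uniform ring. Space-time convolution satisfies $\rho*\rho\le C\rho$ and $\rho^2*\rho^2\le C\rho^2$.

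Use couplings $1+sv_x$ and field $sb$ for $0\le s\le1$, and set $\Gamma(s)=\sup G/\rho^2$. With $O_x=v_xh_x-b(-1)^xS^z_x$, Lemma 1(b) yields

$$|\partial_sG(X,Y)|=\Big|\sum_x\int dt\,\langle m_X;m_Y;O_x(t)\rangle\Big|\le C(\varepsilon+b)(\Gamma^{3/2}+\Gamma^2)\,\rho(X,Y)^2 .$$

At fixed $L$, $\Gamma$ is locally bounded as long as the gap exceeds $2\mu$. On the maximal such interval starting at $s=0$, the inequality keeps $\Gamma\le2\Gamma_0$, provided $\varepsilon+b$ is below a constant independent of $L$.

By continuity, $G\le2\Gamma_0\rho^2$ also holds at the endpoint of the interval. There, by Lemma 1(a), every connected autocorrelation is $O(t^{-6}e^{-2\mu t})$. Each is a finite sum of exponentials with nonnegative coefficients, so the gap still exceeds $2\mu$. The interval is therefore all of $[0,1]$. ∎

We now use the spectral flow [15]. Let $H_s$ be a smooth path of ring Hamiltonians with uniform gap $\gamma$. Take a real even Schwartz function $w$ with $\int w=1$ and Fourier transform supported in $(-\gamma,\gamma)$. Put

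$$\Phi_s(A)=\int w(t)\,e^{itH_s}Ae^{-itH_s}\,dt .$$

This operator commutes with the ground-state projection of $H_s$.

Replace $w$ by the odd function equal to $\int_t^\infty w$ for $t>0$, and apply the resulting integral to $\partial_sH_s$. This gives a generator $D_s$. The unitaries defined by $\partial_sU_s=iD_sU_s$, $U_0=1$, transport the ground state and satisfy

$$\partial_s(U_s^*H_sU_s)=U_s^*\,\Phi_s(\partial_sH_s)\,U_s. \tag{5}$$

The automorphisms $A\mapsto U_s^*AU_s$ converge as $L\to\infty$. They and their inverses are bounded in each norm $\|\cdot\|_{x,\ell}$ [15]. We apply this to two paths.

*First path: $H_s=H[1+sv]$.* The ring ground states of $H[J]$ converge. Their limit is what we mean by the ground state of the doped chain. Integrating (5) identifies its GNS Hamiltonian with the closure on $\mathcal D$ of

$$H_v=H+V,\qquad V=\sum_xv_xq_x,\qquad q_x=\lim_{L\to\infty}\int_0^1U_s^*\big[\Phi_s(h_x)-\langle h_x\rangle_s\big]U_s\,ds. \tag{6}$$

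Each $q_x$ is self-adjoint and rotation invariant, and $q_x\Omega=0$. For $v=0$ it is Kitaev's filtered energy density $\tilde h_x$ [21]. Since time evolution preserves $H$, we have $\sum_x\tilde h_x=H$ on $\mathcal D$.

Both $\partial_sH_s$ and $D_s$ are sums of terms of size $\varepsilon$. Duhamel's formula therefore shows that

$$q_x-\tilde h_x\ \text{ has size }\varepsilon\text{ at }x. \tag{7}$$

Lemma 1(a) passes to the limit $L\to\infty$. The function $G$ involves only the sectors $S^z=\pm1$, which have the same spectrum. Consequently,

$$\text{the gap of }H_v\text{ is the bottom of its spectrum in }\mathcal H_1. \tag{8}$$

*Second path: $H_s=(1-s)H[1]-s\sum_x(-1)^xS_x^z$.* It is uniformly gapped by Lemma 2 and ends at the Néel product state. So there is a second tensor decomposition of the chain into almost local sites, covariant under even translations, in which $\Omega$ is a product vector.

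Call a site of this decomposition *occupied* if it is orthogonal to its factor of $\Omega$. Let $n_x$ be the corresponding projection, and $N=\sum_xn_x$.

### D. Counting excitations

Relative bounds like (a) below are the basis of stability proofs for frustration-free models, and gap stability in spin chains is also the subject of a recent preprint [22]. We give a direct proof. A subscript $x$ on $A$ or $B$ denotes a translate.

**Lemma 3.** *(a) If $y_x$ is self-adjoint, has size 1 at $x$, and annihilates $\Omega$, then $\pm\sum_xv_xy_x\le C\varepsilon H$ as forms.*

*(b) For each $E<2\Delta$ there are finitely many strictly local operators $A^a$ of charge one such that, on $\mathcal H_1$,*

$$H+\sum_{a,x}|A^a_x\Omega\rangle\langle A^a_x\Omega|\ge E .$$

*Proof.* We work in the second decomposition, with forms on $\mathcal D$, where $N$ is finite.

Compress $y_x$ to $[x-r,x+r]$ by taking the expectation in the empty state outside. Successive differences give $y_x=\sum_ry_{x,r}$. Each $y_{x,r}$ is supported in $[x-r,x+r]$, annihilates $\Omega$, and has norm at most $F(r)$. Hence

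$$\pm y_{x,r}\le F(r)\sum_{|z-x|\le r}n_z. \tag{9}$$

So (a) follows once we show $N\le CH$.

Decompose $\tilde h_x$ in this way. For an interval $I$, let $H_I$ be the sum of the terms inside $I$. Let $N_I=\sum_{z\in I}n_z$, and let $Q_I$ project onto states with an occupied site in $I$. Apply the gap inequality for $H$ to vectors that are empty outside $I$, and bound the terms crossing the boundary by (9). This gives

$$H_I\ge\Delta Q_I-\sum_{z\in I}F({\rm dist}(z,I^c))\,n_z .$$

Tile $\mathbb Z$ by intervals of $R$ sites, and denote the average over the $R$ tilings by a bar. Put $T=\overline{\sum_IQ_I}$. Using (9) again for the terms that cross between tiles, we get

$$\overline{\sum_IH_I}\le H+\frac CRN,\qquad\Delta\,T\le H+\frac CRN. \tag{10}$$

We claim that for each $\theta>0$ there is $D$ such that, for all large $R$ and $|I|=R$,

$$N_I\le DH_I+\theta R\,Q_I. \tag{11}$$

Both $N_I$ and $H_I$ annihilate the empty state, so it suffices to prove this with $Q_I$ replaced by $1$.

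If that fails, then for every $D$ there are states on arbitrarily long intervals with $\langle N_I-DH_I\rangle>\theta R$. Averaging over even translations and taking a limit gives a state of period two with $\bar n-D\bar e\ge\theta$. Here $\bar n\le1$ is the mean of $n_x$, and $\bar e$ is the mean of $\tilde h_x$.

Time evolution conserves the energy per site, so $\bar e\ge0$ is the excess energy per site. Letting $D\to\infty$ produces a state of period two with $\bar e=0$ and $\bar n\ge\theta$. By (B) it must be $\omega$, which has $\bar n=0$. This contradiction proves (11).

Sum (11) over tiles, average, and use (10):

$$N\le\Big(D+\frac{\theta R}\Delta\Big)\Big(H+\frac CRN\Big).$$

Choosing first $\theta$ small and then $R$ large gives $N\le CH$. This proves (a).

For (b), let $P_R$ project onto nonempty configurations whose occupied sites fit in an interval of $R$ sites. Every other nonempty configuration occupies at least two tiles of each tiling. So $T\ge2-P_R$ on $\Omega^\perp$, and (10) gives

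$$(1+C/R)\,H\ge\Delta(2-P_R)\quad\text{on }\Omega^\perp .$$

The range of $P_R$ has an orthonormal basis consisting of the even translates of finitely many vectors $B^a\Omega$, with $B^a$ almost local and $\omega(B^a)=0$. Approximate $B^a$ by strictly local $A^a$ with $\omega(A^a)=0$. By (2), for any $\theta>0$ we can achieve

$$P_R\le\theta+2\sum_{a,x}|A^a_x\Omega\rangle\langle A^a_x\Omega|.$$

On $\mathcal H_1$ only the charge-one parts contribute. Taking $R$ large and $\theta$ small, and rescaling the $A^a$, proves (b). ∎

### E. The magnon band

From now on we rotate the odd sites by $\pi$ about the $z$ axis. Then $h_x$ has nonpositive off-diagonal entries in the $S^z$ basis, $\omega$ remains translation invariant, and the momentum $k$ in $\mathcal H_1$ is measured from $\pi$.

**Lemma 4.** *There are $k_0>0$, a smooth even function $e(k)=\Delta+\kappa k^2+O(k^4)$ with $\kappa>0$, and an almost local operator $B$ of charge one with the following properties. Put $Wf=\sum_xf(x)B_x\Omega$ for $f\in\ell^2(\mathbb Z)$.*

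*(a) On functions with Fourier support in $[-k_0,k_0]$, $W$ is an isometry onto states of total spin 1, and $HW=We(k)$.*

*(b) For $k_1\le k_0$, we have $H\ge\Delta+ck_1^2$ on the orthogonal complement in $\mathcal H_1$ of the image of the functions with Fourier support in $[-k_1,k_1]$.*

*(c) $\sum_x\langle B\Omega,HB_x\Omega\rangle=\Delta$.*

*Proof. Step 1: $\mathcal H$ is a space of functions of spin configurations.* Let $\mu$ be the distribution of $(S^z_x)_{x\in\mathbb Z}$ in $\omega$. Let $\nu$ be a strictly positive mixture of its images under all finitely supported cyclic shifts of the spin values.

Local matrix units act on $L^2(\nu)$ by changing the configuration, with the square root of the Radon–Nikodym factor. The vector $(d\mu/d\nu)^{1/2}$ defines a translation-invariant state $\omega'$, which agrees with $\omega$ on diagonal operators.

For configurations $\sigma,\sigma'$ on a finite interval, let $\mu_\sigma,\mu_{\sigma'}$ be the corresponding unnormalized distributions outside the interval. For every partition of the outside configurations into cylinder sets $\mathcal C$, Cauchy–Schwarz gives

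$$|\omega(|\sigma\rangle\langle\sigma'|)|\le\sum_{\mathcal C}\sqrt{\mu_\sigma(\mathcal C)\mu_{\sigma'}(\mathcal C)}.$$

As the partition is refined, the right side decreases to $\int\sqrt{d\mu_\sigma d\mu_{\sigma'}}=\omega'(|\sigma\rangle\langle\sigma'|)$. This is analogous to the monotonicity of Fisher information under marginals [23].

It follows that $\omega'(h_x)\le\omega(h_x)$, so $\omega'=\omega$ by (B). The cyclic subspace of the vector is invariant under $L^\infty(\nu)$ and under all finite changes of configuration. It is therefore all of $L^2(\nu)$, and $\mathcal H=L^2(\nu)$.

The nonnegative functions are the closure of the vectors $A\Omega$ with $A$ local and entrywise nonnegative. For two such operators, $\langle A\Omega,e^{-tH}A'\Omega\rangle\ge0$, because this holds on rings. So $e^{-tH}$ preserves positivity.

The sector $\mathcal H_1$ is invariant under diagonal operators. Hence $\mathcal H_1=L^2(\mathcal X)$ for a translation-invariant measurable set $\mathcal X$. On it, $K=H^{-1}$ preserves positivity, and $\|K\|=1/\Delta$ by (8).

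*Step 2: a bounded function $s$ on $\mathcal X$ that commutes with $K$ is constant.* Such a function commutes with $[H,P]$ for every local diagonal $P$. Let $P,P'$ project onto two configurations of an interval that differ by one exchange move. Then $P'[H,P]P$ is a nonzero multiple of the matrix unit joining them.

Exchange moves connect all configurations of an interval with equal $S^z$. So $s$ commutes with all local operators of charge zero. These act irreducibly on $\mathcal H_1$, since $\omega$ is pure. Hence $s$ is constant.

*Step 3: momentum fibers.* Let $\psi=A\Omega$ for a matrix unit $A$ of charge one, and let $\psi_x$ be its translates. Clustering gives $\sum_x\langle\psi,\psi_x\rangle<\infty$. So $\sum_x\psi_x^2<\infty$ almost everywhere on $\{\psi>0\}$, and these sets cover $\mathcal X$.

By the Hopf decomposition [24], $\mathcal X$ is then the disjoint union of the translates of one measurable set $\mathcal X_0$. Thus $\mathcal H_1=\ell^2(\mathbb Z;L^2(\mathcal X_0))$, and $K$ is convolution with positivity-preserving operators $K_x$.

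Testing $K$ on functions that are constant over long intervals shows that $\sum_xK_x$ converges strongly. Hence $\hat K(k)=\sum_xe^{-ikx}K_x$ is strongly continuous, and

$$|\hat K(k)u|\le\hat K(0)|u|,\qquad\sup_k\|\hat K(k)\|=1/\Delta .$$

The same positivity and summability show that the Fourier transform $\hat A(k)$ of $A\Omega$ is norm continuous for each strictly local $A$ of charge one.

Fix $E\in(\Delta,2\Delta)$, and multiply the inequality of Lemma 3(b) by $K^{1/2}$ on both sides. We obtain, for almost every $k$ and then by continuity for every $k$,

$$E\hat K(k)\le1+\sum_a|\varphi_a(k)\rangle\langle\varphi_a(k)|,\qquad\varphi_a=\hat K^{1/2}\hat A^a. \tag{12}$$

So the spectrum of $\hat K(k)$ above $1/E$ is discrete. We call the reciprocals of these eigenvalues the *levels* at $k$.

Unit eigenvectors whose momenta converge, and whose levels converge to a value below $E$, have a norm-convergent subsequence. To see this, subtract a weak limit and apply (12) to the difference. In particular, $\Delta$ is a level at some $k$.

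*Step 4: this level is simple and occurs only at $k=0$.* Suppose $\hat K(k)u=u/\Delta$ with $u\neq0$. Then $\hat K(0)|u|\ge|u|/\Delta$, and the norm bound forces equality.

Extend $|u|$ periodically to a function $\Psi$ on $\mathcal X$. The functions supported in $\{\Psi>0\}$ form a $K$-invariant subspace, so $\Psi>0$ almost everywhere by Step 2.

The map $\mathcal Pg=\Delta\Psi^{-1}K(\Psi g)$ on bounded functions is positive and fixes $1$. It also fixes the unimodular function $s=e^{ikx}u/|u|$. Equality therefore holds in the Schwarz inequality $|\mathcal Ps|^2\le\mathcal P|s|^2$, which implies $\mathcal P(sg)=s\mathcal Pg$ for all $g$.

So $s$ commutes with $K$ and is constant. Hence $k=0$, and every eigenvector is a multiple of a strictly positive function. The level is therefore simple.

By the compactness in Step 3, there is $\delta>0$ such that each fiber has at most one level in $[\Delta,\Delta+2\delta]$, counted with multiplicity. For $k$ outside any neighborhood of $0$, the levels stay a positive distance above $\Delta$. Near $k=0$, strong continuity gives a level $e(k)$ that tends to $\Delta$.

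*Step 5: smoothness and the operator $B$.* Take $A=S_0^+$, and let $Z(k)$ be the squared overlap of $\hat A(k)$ with the unit eigenvector of $e(k)$. Positivity gives $Z(0)>0$.

Let $g$ be real, smooth and compactly supported, equal to $1$ on $[\Delta,\Delta+\delta]$ and to $0$ above $\Delta+2\delta$. Then $g(H)A\Omega=A'\Omega$ with $A'$ almost local. Near $k=0$, the functions $Z$ and $eZ$ are given by the Fourier series of

$$\langle A\Omega,g(H)A_x\Omega\rangle\quad\text{and}\quad\langle A\Omega,Hg(H)A_x\Omega\rangle .$$

These coefficients are real, even and rapidly decaying. So $Z$ and $e$ are smooth and even near $0$.

As in Haag–Ruelle theory [25], set $B=\sum_x\beta(x)A'_x$ with $\hat\beta=\zeta Z^{-1/2}$. Here $\zeta$ is a smooth cutoff supported near $0$ and equal to $1$ on $[-k_0,k_0]$. The fiber of $B\Omega$ at $k$ is $\zeta(k)$ times a unit eigenvector. This gives (a) and (c). Statement (b) follows, after decreasing $k_0$, once we know that $\kappa>0$.

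*Step 6: $\kappa>0$.* The function $x\mapsto\langle A\Omega,e^{-tH}A_x\Omega\rangle$ is nonnegative and even. Near $k=0$ its Fourier transform is $Z(k)e^{-te(k)}+O(e^{-t(\Delta+2\delta)})$.

Normalize this transform to a characteristic function $\phi_t(k)$. Like every real characteristic function, it satisfies

$$1-\phi_t(k)\le n^2\,[1-\phi_t(k/n)]\qquad(n=1,2,\dots).$$

If $\kappa=0$, then $1-\phi_t(k)\le C(k^2+tk^4+e^{-2\delta t})$. Taking $t=2\delta^{-1}\log n$ and $n\to\infty$ gives $1-\phi_t(k)\le Ck^2+o(1)$. But $\phi_t(k)\to0$ for each small $k\ne0$, since $e(k)>\Delta$. This is a contradiction. ∎

## III. RESULT

For a self-adjoint operator bounded below, let $\lambda_1\le\lambda_2\le\cdots$ be its min–max values. These are the eigenvalues below the essential spectrum, followed, if those run out, by the bottom of the essential spectrum.

Let $E_n$ be the min–max values of the doped chain in the sector $S^z=1$, measured from its ground state. Write $\nabla f(x)=f(x+1)-f(x)$, and let $\kappa$ be as in Lemma 4.

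**Theorem.** *There are $\varepsilon_0,C_0>0$ such that the following holds for every pattern $J_x=1+v_x$ with $\varepsilon=\sup_x|v_x|\le\varepsilon_0$. Put $\eta=C_0\sqrt\varepsilon\le\frac12$ and define, on $\ell^2(\mathbb Z)$,*

$$\mathfrak h_\pm=(1\pm\eta)\,\kappa\,\nabla^*\nabla+\Delta\,(v\pm\eta|v|).$$

*Then for every $n\ge1$,*

$$\lambda_n(\mathfrak h_-)\le E_n-\Delta\le\lambda_n(\mathfrak h_+). \tag{13}$$

*The spectral gap of the doped chain is $E_1$, and each $E_n$ that is an eigenvalue belongs to a triplet.*

The error in the potential is proportional to $|v_x|$ at the same bond. This is why (13) remains sharp for arbitrarily dilute patterns.

*Proof.* The statement about the gap is (8). We may assume $\varepsilon>0$. Lemma 3(a) gives $\pm V\le C\varepsilon H$, so $H_v$ and $H$ have the same form domain. Put

$$\|f\|_v^2=\|\nabla f\|^2+\sum_x|v_x||f(x)|^2 .$$

*Step 1: the potential felt by a magnon.* Let $M_x(y,z)=\langle B_y\Omega,q_xB_z\Omega\rangle$. Since $q_x\Omega=0$, we may commute $q_x$ through either $B$. This gives $|M_x(y,z)|\le F(y-x)F(z-x)$.

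Translation invariance, $\sum_x\tilde h_x=H$ and Lemma 4(c) give the sum rule

$$\sum_{y,z}\langle B_y\Omega,\tilde h_xB_z\Omega\rangle=\sum_z\langle B\Omega,HB_z\Omega\rangle=\Delta .$$

It is the infinite-volume form of the first-order shift $\Delta/L$ noted in Ref. [10]. By (7), $\sum_{y,z}M_x(y,z)=\Delta+O(\varepsilon)$.

Write $f(y)=f(x)+[f(y)-f(x)]$, and set $g_x=\sum_zF(x-z)|\nabla f(z)|$ with a suitable $F$. Then $\sum_xg_x^2\le C\|\nabla f\|^2$, and

$$\big|\langle Wf,q_xWf\rangle-\Delta|f(x)|^2\big|\le C\big(\varepsilon|f(x)|^2+|f(x)|g_x+g_x^2\big).$$

Multiply by $|v_x|$, use $|f|g\le\sqrt\varepsilon|f|^2+g^2/\sqrt\varepsilon$, and sum over $x$:

$$\Big|\langle Wf,VWf\rangle-\Delta\sum_xv_x|f(x)|^2\Big|\le C\sqrt\varepsilon\,\|f\|_v^2. \tag{14}$$

Next, $VWf=\sum_xv_xY_x\Omega$, where $Y_x=\sum_yf(y)[q_x,B_y]$. This operator has charge one, so $\omega(Y_x)=0$. Also $\|Y_x\|_{x,2}\le C(|f(x)|+g_x)$. By (2),

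$$\|VWf\|^2\le C\varepsilon\,\|f\|_v^2. \tag{15}$$

These calculations apply first to finitely supported $f$, and extend to $\ell^2$ by continuity.

*Step 2: the lower bound.* Call $f$ *slow* if its Fourier support lies in $|k|\le\varepsilon^{1/4}$. For slow $f$,

$$\langle Wf,(H-\Delta)Wf\rangle=(1+O(\sqrt\varepsilon))\,\kappa\|\nabla f\|^2. \tag{16}$$

Decompose $\psi\in\mathcal H_1$ as $Wf+\chi$, with $f$ slow and $\chi$ orthogonal to the image of the slow functions. This decomposition commutes with $H$. For small $\varepsilon$, Lemma 4(b) gives a constant $c_1>0$ with

$$\langle\chi,(H_v-\Delta)\chi\rangle\ge\big[(1-C\varepsilon)(\Delta+c\sqrt\varepsilon)-\Delta\big]\|\chi\|^2\ge2c_1\sqrt\varepsilon\,\|\chi\|^2. \tag{17}$$

By (15), the cross term satisfies

$$2|\langle\chi,VWf\rangle|\le c_1\sqrt\varepsilon\|\chi\|^2+C\sqrt\varepsilon\|f\|_v^2 .$$

Combining this with (14), (16) and (17), and taking $C_0$ large, we get

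$$\langle\psi,(H_v-\Delta)\psi\rangle\ge\langle f,\mathfrak h_-f\rangle+c_1\sqrt\varepsilon\,\|\chi\|^2 .$$

Restricting $\mathfrak h_-$ to slow functions can only raise its min–max values. So $E_n-\Delta\ge\min\{\lambda_n(\mathfrak h_-),c_1\sqrt\varepsilon\}$.

The potentials in $\mathfrak h_\pm$ are at most $2\Delta\varepsilon$. Widely spread trial functions therefore give $\lambda_n(\mathfrak h_\pm)\le2\Delta\varepsilon$ for every $n$. For small $\varepsilon$ this is below $c_1\sqrt\varepsilon$, and the lower bound in (13) follows.

*Step 3: the upper bound.* Let $\mathfrak h'$ be $\mathfrak h_+$ with $\eta$ replaced by $C_1\sqrt\varepsilon$. If $C_1$ is large, (14) and (16) give

$$\langle Wf,(H_v-\Delta)Wf\rangle\le\langle f,\mathfrak h'f\rangle$$

for slow $f$. Hence $E_n-\Delta\le\lambda_n(\mathfrak h'|_{\rm slow})$.

To remove the restriction, split any $f\in\ell^2$ as $f_1+f_2$, with $f_1$ slow and $f_2$ orthogonal to the slow functions. For small $\varepsilon$ we have $\langle f_2,\mathfrak h_+f_2\rangle\ge2c_2\sqrt\varepsilon\|f_2\|^2$.

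Only the potential couples $f_1$ to $f_2$, and it is bounded by $2\Delta|v|$. The cross term is therefore at most

$$c_2\sqrt\varepsilon\|f_2\|^2+C\sqrt\varepsilon\sum_x|v_x||f_1(x)|^2,$$

with $c_2$ and $C$ independent of $C_0$. Choosing $C_0-C_1$ large, and then $\varepsilon_0$ small, gives

$$\langle f,\mathfrak h_+f\rangle\ge\langle f_1,\mathfrak h'f_1\rangle+c_2\sqrt\varepsilon\|f_2\|^2 .$$

Since $\lambda_n(\mathfrak h_+)<c_2\sqrt\varepsilon$, we conclude that $\lambda_n(\mathfrak h'|_{\rm slow})\le\lambda_n(\mathfrak h_+)$. This proves (13).

Finally, the states of total spin at least 2 form an $H_v$-invariant subspace orthogonal to the slow magnons. By (17), their energy exceeds every $E_n$. ∎

We first consider weakened bonds. Corollaries 1 and 2 assume $\varepsilon\le\varepsilon_0$.

**Corollary 1 (no threshold).** *If $J_x\le1$ for all $x$, with strict inequality somewhere, then the gap is smaller than $\Delta$. For any pattern, the number of triplet levels below $\Delta$ is at most the number of weakened bonds.*

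*Proof.* In the first case, the potential of $\mathfrak h_+$ is nonpositive and not zero. A tent function of height 1 and width $R$ has kinetic energy $O(1/R)$, while its potential energy stays below a negative constant. So $\lambda_1(\mathfrak h_+)<0$.

If $m$ bonds are weakened, then $\mathfrak h_-$ is nonnegative on the functions vanishing at those $m$ points. So $\lambda_{m+1}(\mathfrak h_-)\ge0$. ∎

For a single bond $J'=1-\varepsilon$, the lowest eigenvalue of $a\nabla^*\nabla-u\delta_0$ is $2a-\sqrt{4a^2+u^2}$. Thus (13) gives

$$\Delta-E_1=\frac{\Delta^2\varepsilon^2}{4\kappa}\,\big(1+O(\sqrt\varepsilon)\big).$$

This agrees with the quadratic behavior seen in Ref. [9]. It excludes the exponent of at least 3 suggested in Ref. [10].

We next consider strengthened bonds.

**Corollary 2 (uniform threshold).** *If $J_x\ge1$ for all $x$, there is no excitation of any spin below $\Delta$, whatever the number and positions of the impurity bonds.*

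*Proof.* In this case $\mathfrak h_-\ge0$, and $E_1$ is the full spectral gap. ∎

Changing the energy unit extends these statements to general disorder.

**Corollary 3 (exact gap).** *If $\sup J_x\le(1+\varepsilon_0)\inf J_x$, then*

$$\Delta\inf_xJ_x\le{\rm gap}\,H[J]\le\Delta\sup_xJ_x .$$

*If the $J_x$ are independent and identically distributed, with support in $[J_{\min},(1+\varepsilon_0)J_{\min}]$ containing $J_{\min}$, then almost surely*

$${\rm gap}\,H[J]=\Delta J_{\min},$$

*and this energy belongs to the essential spectrum.*

*Proof.* Dividing by $\inf J_x$ makes $v\ge0$, so $\mathfrak h_-\ge0$. Dividing by $\sup J_x$ makes $v\le0$, so $\lambda_1(\mathfrak h_+)\le0$. This proves the two bounds.

In the random case take $J_{\min}=1$. Almost surely, for every $\theta>0$ there are arbitrarily long intervals on which $v\le\theta$. Trial functions spread over disjoint intervals of this kind give $\lambda_n(\mathfrak h_+)=0$ for all $n$. Since $\mathfrak h_-\ge0$, every $E_n$ equals $\Delta$. ∎

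In particular, suppose each bond is independently changed from $J$ to a nearby $J'$ with probability $p$. Then the gap is exactly $\Delta\min(J,J')$ for every $0<p<1$.

## IV. CONCLUSION

For any pattern of slightly modified bonds, the lowest levels of the spin-1 chain are bounded on both sides by those of one particle in the potential $\Delta v_x$, up to small relative errors. Weakened bonds lower the gap without a threshold. Strengthened bonds cannot lower it until the deviation exceeds a fixed constant, even at finite concentration. With weak independent disorder, the gap is set exactly by the smallest allowed coupling.

The proof relies on the computer-assisted theorem (A) and on (B). We have not computed $\varepsilon_0$, so we do not derive the single-bond threshold near $0.3$ or the level curves at large deviation found in Refs. [9,10]. Singlet excitations are shown to lie no lower than $E_1$, but are not otherwise located.

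Some restriction on the deviations is expected to be necessary, since numerical work finds that bond alternation closes the gap at a coupling ratio near $0.6$ (see Ref. [13]). The largest ratio for which Corollary 3 holds remains open.
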